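\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Filtered memory difference control of drifting fixed points:\\
Exponentially small control amplitudes and the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Memory difference control stabilizes fixed points of unknown position, but
parameters drifting at a rate $\eps$ leave it with a control signal of order
$\eps$. We introduce a filtered scheme that reduces this signal to
$\exp(-\beta/\sqrt{\eps})$ for analytic drift. It works whenever the
unfiltered scheme is stable along the drift, for any measurement delay, with
a basin of attraction and a noise tolerance independent of $\eps$. We also
determine the best exponent. For a map with Lyapunov number $L$, delay $\tau$
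and allowed noise gain $\gamma$ it is given by
$\beta^2=2\pi\frac{L-1}{L+1}\ln[\gamma/(|L|^\tau\sqrt{L^2-1})]$,
and a matrix formula covers several unstable directions. Finite memory comes
arbitrarily close to this value for drifts of small amplitude. No causal
control law, linear or nonlinear, exceeds it.
\end{abstract}

\maketitle

\section{Introduction}

Unstable orbits can be stabilized by feeding back either the distance from a
known target~\cite{ogy} or the difference between successive
measurements~\cite{pyragas,bielawski}. Only the second approach adjusts itself
when the orbit moves. Its restriction to certain Lyapunov numbers was removed
by the memory difference control (MDC) of Claussen, Mausbach, Piel and
Schuster~\cite{cmps}, which also compensates measurement delay~\cite{cs}.
Dynamic delayed feedback~\cite{yamamoto} and generalized washout
filters~\cite{hassouneh} are related solutions.

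The control signal of these schemes vanishes when the parameters are constant.
Under a drift of rate $\eps$, the signal of MDC is of order $\eps$. Differences
of higher order reject polynomial disturbances~\cite{dastan}, but any fixed
order leaves a power of $\eps$, and raising the order of a plain difference
amplifies noise exponentially. Feedback under slow drift has also been studied
near bifurcations~\cite{berglund}. To our knowledge, it has not been determined
how small the control of a drifting fixed point can be made.

In this paper we pass the measured differences through a filter of finite
memory. An arbitrarily small change of any stable MDC then makes the control
amplitude exponentially small in $\eps^{-1/2}$. The result holds for nonlinear
maps of any dimension, and over the whole parameter range in which the
unfiltered scheme is stable.

We then allow arbitrary causal control laws and find the exact relation between
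the exponent, the noise gain and the delay. Finally we compare with MDC for the
Lyapunov numbers of the Chua circuit reported in~\cite{cmps}.

Several ideas are borrowed. The trade-off behind the filter is the Poisson
integral constraint of linear feedback~\cite{freudenberg}. Exponentials of
functions with a singularity near the unit circle serve as predictors
in~\cite{dokuchaev}. Filters of bounded norm and exponential accuracy are known
in sigma-delta quantization~\cite{gunturk}, and a root-exponential barrier is
known for stable approximation from equispaced samples~\cite{ptk}. The new
parts are the two control results below, including the constant in the exponent
and its validity for nonlinear control laws.

\section{Stabilization of drifting fixed points}
\label{sec:setup}

We consider a Poincar\'e map with drifting parameters $p$, control parameters
$r$ and measurement noise $n$,
\begin{equation}
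x_{t+1}=f\big(x_t,p(\eps t),r_t\big),\qquad y_t=x_t+n_t .
\end{equation}
All variables may be vectors, and $|\cdot|$ is the Euclidean norm. At time $t$
only $y_0,\dots,y_{t-\tau}$ are available. Let $\mathcal P$ be a compact set of
complex parameter values, near which $f(\cdot,p,0)$ has an analytic branch of
fixed points $x^*(p)$. We assume that $f$ is analytic near this branch and that
$f$ and $x^*$ are real for real arguments. The Jacobians at the fixed point are
$L(p)=\partial_xf$ and $M(p)=\partial_rf$. No Lyapunov number, i.e.\ no
eigenvalue of $L(p)$, has modulus one.

A drift is \emph{admissible} if $p(s)$ is analytic for $|\im s|<1$, is real for
real $s$, and takes values in $\mathcal P$. The width of the strip fixes the
unit of $\eps$. The controller knows $\eps$, but not $p(s)$. Constants $c$ may
change from line to line. They never depend on $\eps$, the drift, the noise or
the initial state.

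The moving fixed point is not an orbit, so holding the system on it costs a
control of order $\eps$. The proper target is the adiabatic orbit known from
slowly swept maps~\cite{baesens,berglund}. For each $a<1$ and small $\eps$
there is a function $\xi(t)$, analytic for $|\im t|<a/\eps$ and real for real
$t$, with
\begin{equation}
\xi(t+1)=f\big(\xi(t),p(\eps t),0\big),\qquad
\xi(t)=x^*(p(\eps t))+O(\eps).
\label{xi}
\end{equation}
Its values $\xi_t$ form the only uncontrolled orbit that stays within a fixed
small distance of the fixed point for all $t\in\mathbb Z$.

To see this, regard $L$ and $x^*$ as functions of $t$. By Cauchy's estimate
their derivatives are $O(\eps)$ in the strip. The matrices
\[
\mathcal G_k(t)=\frac1{2\pi i}\oint_{|z|=1}z^{k-1}\big(z-L(t)\big)^{-1}dz,
\qquad k\in\mathbb Z,
\]
commute with $L$ and obey $\mathcal G_{k+1}-L\mathcal G_k=\delta_{k0}$.
Moreover $|\mathcal G_k|+|\mathcal G_k'|/\eps\le c\mu^{|k|}$ with some $\mu<1$.
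For $\mathcal Lu(t)=u(t+1)-L(t)u(t)$ and
$\mathcal Gu(t)=\sum_k\mathcal G_k(t)u(t-k)$ we get
\begin{align*}
(\mathcal{LG}-1)u(t)&=\sum_k[\mathcal G_{k+1}(t+1)-\mathcal G_{k+1}(t)]\,u(t-k),\\
(\mathcal{GL}-1)u(t)&=\sum_k\mathcal G_k(t)[L(t)-L(t-k)]\,u(t-k).
\end{align*}
Both operators are $O(\eps)$ in the supremum norm. Hence $\mathcal L$ has a
uniformly bounded inverse, on bounded analytic functions and on bounded
sequences. With $\xi=x^*+u$, Eq.~(\ref{xi}) reads
$\mathcal Lu=x^*(t)-x^*(t+1)+O(|u|^2)$, and the contraction principle gives
existence, uniqueness and reality.

We write $e_t=x_t-\xi_t$ for the tracking error. A polynomial
$Y(w)=\sum Y_kw^k$ acts on sequences by $(Yv)_t=\sum Y_kv_{t-k}$. We put
$\|Y\|_1=\sum|Y_k|$ and $\Delta=1-w$. In this notation MDC is
\begin{equation}
r_t=K(\Delta y)_{t-\tau}+\sum_{i=1}^{\tau+1}N_ir_{t-i}.
\label{mdc}
\end{equation}
For constant $L$ and invertible $M$, the deadbeat gains of~\cite{cmps} give, in
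linear approximation,
\begin{equation}
e_{t+1}=-L^{\tau+2}(L-1)^{-1}\big(\Delta\xi+\Delta n\big)_{t-\tau}
\label{old}
\end{equation}
(see Sec.~\ref{sec:upper}). Thus $e_t$ and $Mr_t=e_{t+1}-Le_t$ are proportional
to the drift velocity.

\section{Filtered memory difference control}
\label{sec:filter}

We keep the gains of (\ref{mdc}) and insert a scalar polynomial $H$,
\begin{equation}
r_t=K(H\Delta y)_{t-\tau}+\sum_{i=1}^{\tau+1}N_ir_{t-i}.
\label{fmdc}
\end{equation}
The memory is initialized by $y_t=y_0$ and $r_t=0$ for $t<0$.

\medskip\noindent\textbf{Result 1.}
\emph{Suppose that (\ref{mdc}) makes the linearized system with frozen
parameters asymptotically stable for every real $p\in\mathcal P$. Then there
are $\beta,\rho,c>0$ and, for every small $\eps$, a filter $H$ of degree
$O(1/\eps)$ with the following property. For every admissible drift, every
$|e_0|\le\rho$ and every noise with $\sigma=\sup_t|n_t|\le\rho$, the feedback
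(\ref{fmdc}) gives}
\begin{align}
|e_t|+|r_t|&\le c\,(|e_0|+\sigma+\eps) &&(t\ge0),\label{r1a}\\
|e_t|+|r_t|&\le c\,\big(\sigma+e^{-\beta/\sqrt\eps}\big) &&(t\ge c\,\eps^{-3/2}).
\label{r1b}
\end{align}
\emph{The change $\|H\Delta-\Delta\|_1$ of the feedback can be made as small as
desired by lowering $\beta$.}
\medskip

The filter depends on the width $A=a/\eps$ of the strip, on numbers $b>0$ and
$J>6$, and on an integer $q\ge1$. Put
\[
B=b\sqrt A,\qquad \Omega=B/A,\qquad \nu=\Omega/J^2,\qquad
\varrho=1-\nu,\qquad \alpha=b^2/2\pi .
\]
The spectrum of $\xi$ decays like $e^{-A|\theta|}$. To push it below $e^{-B}$,
we prescribe the logarithmic attenuation
$\Lambda(\theta)=\max(B-A|\theta|,0)$, whose mean over $[-\pi,\pi]$ is
$\alpha$. Define
\begin{equation}
F(w)=\frac1{2\pi}\int_{-\Omega}^{\Omega}
\frac{1+\varrho we^{-i\phi}}{1-\varrho we^{-i\phi}}\,\Lambda(\phi)\,d\phi
=\alpha+2\alpha\sum_{k\ge1}\varrho^k
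\Big(\frac{\sin(k\Omega/2)}{k\Omega/2}\Big)^2w^k .
\end{equation}
Let $U$ be the Taylor polynomial of $W=e^{-F}$ of degree
$m=\lceil2J^2A\rceil$. The filter is
\begin{equation}
H=V^3U,\qquad V=1-\frac{w+w^2+\dots+w^q}{q}.
\label{H}
\end{equation}
The factor $V$ is the averaged difference used in~\cite{socolar}.

\section{Properties of the filter}
\label{sec:prop}

For fixed $b$ and $J$, and $A\to\infty$, the polynomial $U$ has three
properties.
\begin{itemize}
\item[(P1)] $|U|\le1+o(1)$ on the unit circle, and
$U(w)\to\exp[-\alpha(1+w)/(1-w)]$ locally uniformly inside it.
\item[(P2)] $\|\Delta^2(U-1)\|_1\le c_J\alpha+o(1)$, where $c_J$ depends only
on $J$.
\item[(P3)] $|(U\xi)_t|\le e^{-(1-6/J)B}\sup|\xi|$ for every bounded analytic
function $\xi$ on $|\im t|<A$.
\end{itemize}

Since $\re F\ge0$ for $|w|<1/\varrho$, we have $|W|\le1$ there. The Taylor
coefficients therefore obey $|W_k|\le\varrho^k$. As $\nu m\ge2B$, for large $A$
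\begin{equation}
\|W-U\|_1\le e^{-2B}/\nu\le e^{-B}.
\label{trunc}
\end{equation}
Because $\Omega\to0$ and $\varrho\to1$, (P1) follows.

For (P2), let $|w|=1$ and $|\phi|\le\Omega$. Then
$|1-\varrho we^{-i\phi}|\ge\nu$, so that
\[
|1-w|\le|1-\varrho we^{-i\phi}|+\nu+\Omega\le(2+J^2)\,|1-\varrho we^{-i\phi}| .
\]
This gives $|\Delta F|\le2(2+J^2)\alpha$ and
$|\Delta^2F'|\le2(2+J^2)^2\alpha$. Also $|W-1|\le|F|$ and $|W'|\le|F'|$. Hence
$Y=\Delta^2(W-1)$ satisfies $|Y'|\le4(2+J^2)^2\alpha$ on the circle, and
$|Y_0|\le\alpha$. The Cauchy--Schwarz inequality and Parseval's identity give
$\|Y\|_1\le|Y_0|+(\pi/\sqrt6)\max|Y'|$. With (\ref{trunc}) this proves (P2).

For (P3), note that $\re F(e^{i\theta})$ is the average of
$\Lambda(\theta-\phi)$, extended periodically, against the Poisson kernel
$P_\varrho(\phi)\,d\phi/2\pi$. For $\varrho\ge1/2$ one has
$P_\varrho(\phi)\le\pi^2\nu/\phi^2$, so the angles $|\phi|>\Omega/J$ carry
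weight at most $\pi/J$. On the remaining angles $\Lambda$ changes by at most
$B/J$. Therefore
\begin{equation}
\re F(e^{i\theta})\ge\Lambda(\theta)-(1+\pi)B/J\ge(1-5/J)B-A|\theta|,
\qquad|\theta|\le\pi .
\label{att}
\end{equation}
By Poisson's formula for the strip~\cite{widder}, $\xi$ on the real axis is the
convolution of the mean of its two boundary values with
$\kappa(s)=(2A)^{-1}\sech(\pi s/2A)$. The Fourier transform of $\kappa$ is
$\sech(A\theta)$. Thus $|(U\xi)_t|\le\sup|\xi|\int|\chi|\,ds$, where
$\chi(s)=\sum U_k\kappa(s-k)$. Fourier inversion, (\ref{trunc}) and (\ref{att})
give, for large $A$,
\[
|\chi(s)|\le\frac1{2\pi}\int_{\mathbb R}|U(e^{i\theta})|\sech(A\theta)\,d\theta
\le4e^{-(1-5/J)B}.
\]
We use this bound for $-AB\le s\le m+AB$. Outside this interval we use
$|U_k|\le1$ and $\kappa(s)\le A^{-1}e^{-\pi|s|/2A}$. The result is
\[
\int|\chi|\,ds\le4(m+2AB)\,e^{-(1-5/J)B}+2(m+1)\,e^{-\pi B/2}.
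\]
The prefactors grow only polynomially in $B$, which proves (P3).

Now write $V=\Delta\tilde V$. Then $\|\tilde V\|_1\le q$, $\|V\|_1=2$ and
$\|(V-1)\Delta\|_1=2/q$. From
$H/\Delta=\tilde VV^2+\tilde V^3\Delta^2(U-1)$ and (P2) we obtain
\begin{equation}
\|H/\Delta\|_1\le c,\qquad
\|(H-1)\Delta\|_1\le\frac{14}q+4q^3c_J\alpha+o(1).
\label{norms}
\end{equation}
The first bound implies $\|H\|_1\le c$. The second becomes arbitrarily small if
we first take $q$ large and then $b$ small.

\section{Stability along the drift}
\label{sec:stab}

We shall use an elementary fact. Suppose that $0\le E_t\le\bar E$ for $t<t'$,
and that for some $\vartheta<1$
\begin{equation}
E_t\le\Phi+\vartheta\max_{t-m'\le s<t}E_s\qquad(t\ge t').
\label{iter}
\end{equation}
Then induction over blocks of length $m'$ gives
\begin{equation}
E_t\le\frac{\Phi}{1-\vartheta}+\vartheta^j\bar E
\qquad(t\ge t'+jm',\ j=0,1,\dots).
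\label{block}
\end{equation}

To prove Result~1, take $a=1/2$ and $J=12$. Put $e_t=0$ for $t<0$, and
$v_t=y_t-e_t$ for all $t$. Thus $v_t=\xi_t+n_t$ for $t\ge0$ and
$v_t=\xi_0+e_0+n_0$ for $t<0$, so that
\begin{equation}
|(\Delta v)_t|\le c\,(|e_0|+\sigma+\eps).
\label{dv}
\end{equation}
By (\ref{norms}) the same bound holds for $H\Delta v$. For $t>\deg H$ the
initialization has left the memory, and (P3) gives
\begin{equation}
|(H\Delta v)_t|\le c\,(\sigma+e^{-B/2}).
\label{late}
\end{equation}

The feedback (\ref{fmdc}) can be written as
\[
r_t=K(\Delta e)_{t-\tau}+\sum_iN_ir_{t-i}
+K\big((H-1)\Delta e+H\Delta v\big)_{t-\tau}.
\]
In the delay coordinates
$X_t=(e_t,\dots,e_{t-\tau-1},r_{t-1},\dots,r_{t-\tau-1})$ we therefore have
$X_{t+1}=\mathcal A_tX_t+u_t$. Here $\mathcal A_t=\mathcal A(p(\eps t))$ is the
closed-loop matrix of the unfiltered scheme at the frozen fixed point. Let
$m'=\deg H+\tau+2$ and assume $\|(H-1)\Delta\|_1\le1$. As long as
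$|e_t|,|r_t|\le\rho_1$, with $\rho_1$ small, Taylor's formula and (\ref{xi})
give
\[
|u_t|\le c\,|(H\Delta v)_{t-\tau}|
+c\,\big(\|(H-1)\Delta\|_1+\eps+\rho_1\big)\max_{t-m'<s\le t}|X_s| .
\]
The constant here does not depend on $H$.

By compactness there is a $k_0$ with $|\mathcal A(p)^{k_0}|\le1/4$ for all real
$p\in\mathcal P$. A product of $k_0$ successive $\mathcal A_t$ differs from
such a power by $O(\eps)$. Hence
$|\mathcal A_{t+k-1}\cdots\mathcal A_t|\le c\mu^k$ for some $\mu<1$. The
quantity
\[
E_t=\sup_{k\ge0}\mu^{-k}|\mathcal A_{t+k-1}\cdots\mathcal A_tX_t|
\]
lies between $|X_t|$ and $c|X_t|$, and $E_{t+1}\le\mu E_t+c|u_t|$. So
(\ref{iter}) holds with $\Phi$ a constant times a bound on $|H\Delta v|$, and
with $\vartheta=\mu+c(\|(H-1)\Delta\|_1+\eps+\rho_1)$. By (\ref{norms}) we can
fix $q$, $b$ and $\rho_1$ such that $\vartheta$ stays below a constant less
than one for all small $\eps$.

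Now (\ref{dv}) and (\ref{block}) with $j=0$ give (\ref{r1a}). For small $\rho$
and $\eps$ this bound also maintains, step by step, the condition
$|e_t|,|r_t|\le\rho_1$. A second application, with (\ref{late}) and $j$ of
order $\eps^{-1/2}$, gives (\ref{r1b}) with $\beta=b/\sqrt8$. This proves
Result~1.

The proof of (\ref{r1a}) uses only that $p$ changes by $O(\eps)$ per step. For
drifts that are merely Lipschitz, the filtered scheme thus retains the order
$\eps$ of MDC.

\section{The optimal exponent under noise and delay}
\label{sec:law}

We now work near one parameter value. Let $\mathcal P$ be the ball
$|p|\le\delta$, let $x^*(0)=0$, and write $L=L(0)$ and $M=M(0)$. We assume that
$L$ has an unstable subspace $E^u\ne\{0\}$.

A \emph{causal law} is any rule that computes $r_t$ from $t$ and
$y_0,\dots,y_{t-\tau}$. It may be nonlinear, have unlimited memory, and depend
on $f$ and $\eps$. Let $\rho_0$ be a sufficiently small radius, fixed by $f$,
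and let $\|n\|_2^2=\sum_t|n_t|^2$. We say that the law \emph{achieves}
$(\gamma,\eta)$ if there is a time $t_0$ such that
\begin{equation}
|x_t|,|r_t|\le\rho_0\quad(t\ge0),\qquad
|e_t|\le\eta+\gamma\|n\|_2\quad(t\ge t_0)
\label{spec}
\end{equation}
for all admissible drifts, all $|e_0|\le\rho$ and all $\|n\|_2\le\rho$. In a
linear time-invariant loop, the least such $\gamma$ is the r.m.s.\
amplification of white measurement noise in the worst direction. A bound in
terms of $\sup|n_t|$, such as (\ref{r1b}), implies one in terms of $\|n\|_2$.
If $M$ is injective, bounds on $e_t$ carry over to $r_t$ up to a constant.

On $E^u$ define
\[
C=(L+1)(L-1)^{-1},\qquad \|u\|_L^2=\sum_{k\ge0}|L^{-k}u|^2 ,
\]
and
\begin{equation}
\Gamma(\beta)=\max_{0\ne u\in E^u}
\frac{\big|L^{\tau+1}\exp(\beta^2C/2\pi)\,u\big|}{\|u\|_L}.
\label{Gamma}
\end{equation}
The function $\Gamma$ is continuous. The eigenvalues of $C$ have positive real
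part, so $\Gamma(\beta)\to\infty$ as $\beta\to\infty$.

\medskip\noindent\textbf{Result 2.}
\emph{Let $\beta>0$ and $\eta=\exp(-\beta/\sqrt\eps)$.}

\emph{(a) Suppose that all Lyapunov numbers are unstable and $M$ is invertible.
If $\gamma>\Gamma(\beta)$, there are $\delta,\rho>0$ such that, for all small
$\eps$, a linear feedback of $O(1/\eps)$ past differences and control
amplitudes achieves $(\gamma,\eta)$.}

\emph{(b) Suppose that $M$ is injective and $\partial_pf(0,0,0)$ is surjective.
If $\gamma<\Gamma(\beta)$, then for any $\delta,\rho>0$ and all sufficiently
small $\eps$, no causal law achieves $(\gamma,\eta)$.}
\medskip

The setting of (a) is the dynamics reduced to the unstable subspace, as
in~\cite{cmps}. The condition on $\partial_pf$ in (b) says that the drift can
move the fixed point in every direction. Part (b) allows stable directions, and
it shows that the power $\eps^{-1/2}$ in (\ref{r1b}) cannot be improved.

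\section{Optimal memory coefficients}
\label{sec:upper}

For part (a) we use the interpolation description of stabilizing
feedback~\cite{dft}. Let $T(w)=\sum_{k>\tau}T_kw^k$ be a matrix polynomial with
\begin{equation}
\sum_kT_kL^{-k}=1,\qquad T(1)=0,
\label{interp}
\end{equation}
and put $Q_i=\sum_{k>i}T_kL^{i-k}$. The control law is
\begin{equation}
Mr_t=-(Ty)_{t+1}-\sum_{i\ge1}Q_iMr_{t-i}.
\label{law}
\end{equation}
It respects the delay, and it uses only differences of $y$ because $T(1)=0$.

We initialize as before and set $d_t=e_{t+1}-Le_t-Mr_t$. Then $d_{-1}=e_0$, and
$d_t=0$ for $t<-1$. Since $Q_0=1$ and $Q_k-Q_{k-1}L=-T_k$,
\[
\sum_{i\ge1}Q_iMr_{t-i}=Le_t-(Te)_{t+1}-\sum_{i\ge1}Q_id_{t-i}.
\]
Inserting this in (\ref{law}) yields the exact identity
\begin{equation}
Le_t+Mr_t=-(Tv)_{t+1}+\sum_{i\ge1}Q_id_{t-i}.
\label{closed}
\end{equation}
The shortest choice, $T=L^{\tau+2}(L-1)^{-1}w^{\tau+1}\Delta$, is the deadbeat
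MDC of~\cite{cmps} and gives (\ref{old}).

Choose $b>\beta$ with $\Gamma(b)<\gamma$. Then choose $J$ and $a<1$ with
$(1-6/J)\,b\sqrt a>\beta$. With the filter (\ref{H}), let
\begin{equation}
T(w)=Z\,w^{\tau+1}H(w)R(w),\qquad
R(w)=\sum_{k=0}^q(L^{-k})^{\sf T}w^k,\qquad
Z=L^{\tau+1}H(L^{-1})^{-1}G_q^{-1},
\end{equation}
where $G_q=\sum_{k=0}^q(L^{-k})^{\sf T}L^{-k}$. By (P1),
$H(L^{-1})\to V(L^{-1})^3e^{-\alpha C}$. This limit is invertible, since $V$
has no zero in $|w|<1$. Conditions (\ref{interp}) hold, because
$\sum T_kL^{-k}=ZG_qH(L^{-1})L^{-\tau-1}$ and $V(1)=0$. By (\ref{norms}),
$\|T/\Delta\|_1$ and $\sum|Q_i|\le\|T\|_1\sum_{j\ge1}|L^{-j}|$ are bounded
uniformly in $\eps$.

The Cauchy--Schwarz inequality gives $|(Tn)_t|\le\gamma_T\|n\|_2$, where
\[
\gamma_T^2=\Big|\sum_kT_kT_k^{\sf T}\Big|
=\Big|\frac1{2\pi}\int_{-\pi}^{\pi}|H|^2\,ZRR^*Z^{\sf T}\,d\theta\Big| .
\]
Let first $\eps\to0$, using $|H|\le(1+o(1))|V|^3$, and then $q\to\infty$. In
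the second limit $V(L^{-1})\to1$, $R$ converges uniformly, and $|V|\to1$
boundedly for $\theta\ne0$. Also $\frac1{2\pi}\int RR^*d\theta=G_q\to G$, with
$u^{\sf T}Gu=\|u\|_L^2$. The iterated upper limit of $\gamma_T$ is therefore at
most $|L^{\tau+1}e^{\alpha C}G^{-1/2}|=\Gamma(b)$. We fix $q$ such that
$\gamma_T\le\gamma'<\gamma$ for all small $\eps$.

It remains to include the nonlinearity. Let $E_t=\max(|e_t|,|Le_t+Mr_t|)$, so
that $|r_t|\le cE_t$. While $x$, $\xi$, $p$ and $r$ are at most $\rho_1$ in
size, Taylor's formula gives $|d_t|\le c\rho_1E_t$ for $t\ge0$. Equation
(\ref{closed}) and $e_{t+1}=Le_t+Mr_t+d_t$ then imply (\ref{iter}), with
$m'=\deg T+1$ and $\vartheta=c\rho_1$. By (\ref{dv}) we may take
$\Phi=c(\rho+\eps)$ at all times. By (P3) we may take
\[
\Phi=\gamma'\|n\|_2+c\,e^{-(1-6/J)B}
\]
for $t>m'$. Fix $\rho_1\le\rho_0$ with $\gamma'/(1-\vartheta)<\gamma$. For
small $\delta$, $\rho$ and $\eps$, the first value of $\Phi$ keeps all
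variables below $\rho_1$. The second value and (\ref{block}), with $j$ of order
$\eps^{-1/2}$, give (\ref{spec}). This proves (a).

\section{Limitation of arbitrary causal control}
\label{sec:lower}

For part (b) we construct a drift that imitates the escape from the fixed
point. An escape in the opposite direction, together with a weak noise, then
leaves the measurements unchanged.

Choose $0<b<b'<\beta$ with $\Gamma(b)>\gamma$, and put $\alpha=b^2/2\pi$ and
$A=1/\eps$. By (\ref{Gamma}) there is a $u\in E^u$ with
$|L^{\tau+1}u|>\gamma\|e^{-\alpha C}u\|_L$.

The imitation is built from Laguerre functions. Let
$\ell(s,x)=e^{-x/2}\,{}_1F_1(s;1;x)$. This function is entire in $s$ and solves
\begin{equation}
(x\ell_x)_x+(\tfrac12-\tfrac x4)\,\ell=s\,\ell,\qquad \ell(s,0)=1 .
\label{ode}
\end{equation}
The functions $\ell(-k,\cdot)$, $k=0,1,\dots$, form an orthonormal basis of
$L^2(0,\infty)$. For $\re\omega>0$ they satisfy~\cite{szego}
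\[
\int_0^\infty e^{-\omega x/2}\ell(-k,x)\,dx
=\frac2{\omega+1}\Big(\frac{\omega-1}{\omega+1}\Big)^k .
\]
Since $(C-1)(C+1)^{-1}=L^{-1}$, the function
$\varphi(x)=\frac12(C+1)e^{-Cx/2}u$ has the coefficients $L^{-k}u$. Shifting
$x$ by $2\alpha$ replaces $u$ by $e^{-\alpha C}u$, so
$\int_{2\alpha}^\infty|\varphi|^2dx=\|e^{-\alpha C}u\|_L^2$. Hence there is a
smooth $\varphi_1$, with values in $E^u$ and compact support in $(0,2\alpha)$,
such that $S=\|\varphi-\varphi_1\|_{L^2}$ obeys
\begin{equation}
\gamma S<|L^{\tau+1}u| .
\label{gap}
\end{equation}
By Parseval's identity, the entire function
$g(s)=\int\varphi_1(x)\ell(s,x)\,dx$ satisfies
$\sum_{k\ge0}|g(-k)-L^{-k}u|^2=S^2$.

We need its growth. In the variable $z=2\sqrt x$, Eq.~(\ref{ode}) becomes
$\ell_{zz}+\ell_z/z=(s+h)\ell$ with $h=z^2/16-1/2$. The quantity
$I=|\ell_z|^2+|s||\ell|^2$ equals $|s|$ at $z=0$, and
\[
I_z\le2|\ell_z||\ell|\,\big(\big|s+|s|\big|+|h|\big)
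\le\big(2\re\sqrt s+|h|\,|s|^{-1/2}\big)I ,
\]
where the root has nonnegative real part. Thus $|\ell|\le c\,e^{z\re\sqrt s}$
for $|s|\ge1$ and $x\le2\alpha$, and by continuity also for $|s|\le1$.
Integrating by parts twice with (\ref{ode}) gains a factor $1/s$. Since
$2\sqrt{2\alpha}=2b/\sqrt\pi$, we find
\begin{equation}
|g(s)|\le\frac c{1+|s|}\exp\Big(\frac{2b}{\sqrt\pi}\re\sqrt s\Big).
\label{growth}
\end{equation}

To obtain a bounded function on the strip $|\im t|<A$, we substitute
\[
s=\psi(t)=\frac A\pi\big[\arccos e^{-\pi t/2A}\big]^2 .
\]
The exponential lies in the right half-plane. There $\arccos^2$ is analytic and
$|\re\arccos|<\pi/2$. So $\psi$ is analytic, real for real $t$, and
$\re\sqrt\psi\le\sqrt{\pi A}/2$. By (\ref{growth}),
$|g(\psi(t))|\le c\,e^{b\sqrt A}$ in the strip. From $\cosh y\le e^{y^2/2}$ we
get $\psi(-k)\le-k$, and $\psi(-k)\to-k$ as $A\to\infty$. Hence
$|g(\psi(-k))|\le c/(1+k)$, and dominated convergence gives
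\begin{equation}
\sum_{k\ge0}|g(\psi(-k))-L^{-k}u|^2\to S^2 .
\label{conv}
\end{equation}

Let $\lambda=e^{-b'\sqrt A}$, so that $\eta=o(\lambda)$. For an integer $t_1$
set
\[
\xi(t)=\lambda\,g\big(\psi(t-t_1)\big).
\]
This function tends to zero uniformly in the strip as $\eps\to0$. Since
$\partial_pf$ is surjective, the implicit function theorem solves
$f(\xi(t),p,0)=\xi(t+1)$ for a drift with $|p|\le c(|\xi(t)|+|\xi(t+1)|)$. For
small $\eps$ this drift is admissible, and by uniqueness $\xi$ is its adiabatic
orbit. We write $p_t$ for its value at step $t$.

Suppose now that a causal law achieves $(\gamma,\eta)$. Run it first without
drift and without noise, starting at the origin. Call the result $x^0_t,r^0_t$,
and put $\zeta_t=|x^0_t|+|r^0_t|$. By (\ref{spec}), $\zeta_t\le2\rho_0$ always,
and $|x_t^0|\le\eta$ for $t\ge t_0$. As $M$ is injective and $\rho_0$ is small,
it follows that $\zeta_t\le c\eta$ for $t\ge t_0$.

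Let $t_1\ge t_0$ and $t_2=t_1+\tau+1$. We seek a trajectory
$x_t=x^0_t+\xi_t+D_t$, $0\le t\le t_2$, of the drifting system under the same
controls $r^0_t$. This requires $D_{t+1}-LD_t=\mathcal N_t(D_t)$ for
$0\le t<t_2$, where
\[
\mathcal N_t(D)=f(x^0_t+\xi_t+D,p_t,r^0_t)-f(x^0_t,0,r^0_t)-f(\xi_t,p_t,0)-LD .
\]
We set $\mathcal N_t=0$ at other times. The linear equation has the solution
$D^0_t=-\lambda L^{t-t_1}u$.

Put $s_t=|\xi_t|+|p_t|+|D^0_t|$ for $t\le t_2$. Then $\sup s_t\to0$ as
$\eps\to0$, and $s_t\le c\lambda/(1+t_1-t)$ for $t<t_1$. Because $f(0,0,0)=0$,
the term $\mathcal N_t(0)$ is a mixed second difference of $f$. Hence
\[
|\mathcal N_t(0)|\le c\,\zeta_ts_t,\qquad
|\partial_D\mathcal N_t|\le c\,(\zeta_t+s_t+|D|),\qquad
|\mathcal N_t(D_t^0)|\le c\,(\zeta_t+|D^0_t|)\,s_t .
\]
We estimate the last expression in the $\ell^2$ norm. The terms $|D_t^0|s_t$
contribute $o(\lambda)$. The terms $\zeta_ts_t$ with $t\ge t_0$ contribute
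$O(\eta)$. The finitely many terms with $t<t_0$ tend to zero as $t_1\to\infty$,
and we choose $t_1$ so large that they contribute at most $\eta$. Altogether
$\|\mathcal N(D^0)\|_2=o(\lambda)$.

The operator $\mathcal G$ of Sec.~\ref{sec:setup}, taken for the constant
matrix $L$, inverts $D_t\mapsto D_{t+1}-LD_t$ and is bounded on
$\ell^2(\mathbb Z)$. For small $\rho_0$ and $\eps$, the map
$D'\mapsto\mathcal G\mathcal N(D^0+D')$ is therefore a contraction, with factor
$1/2$, of the ball $\|D'\|_2\le\lambda$. Its fixed point gives the required
trajectory $D=D^0+D'$, with $\|D'\|_2=o(\lambda)$.

Finally choose the noise $n_t=-\xi_t-D_t$ for $0\le t\le t_1$, and $n_t=0$
afterwards. Then $y_t=x^0_t$ up to time $t_1$. The law therefore does apply
$r^0_t$ up to time $t_1+\tau$, and $x_t$ is its closed-loop trajectory up to
$t_2$. By (\ref{conv}),
\[
|e_0|=O(\lambda),\qquad \|n\|_2\le\lambda S+o(\lambda),\qquad
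|e_{t_2}|=|x^0_{t_2}+D_{t_2}|\ge\lambda|L^{\tau+1}u|-o(\lambda).
\]
The error terms are uniform over all laws. For small $\eps$ the initial error
and the noise are below $\rho$, so (\ref{spec}) gives
$|L^{\tau+1}u|\le\gamma S+o(1)$. This contradicts (\ref{gap}) and proves (b).

\section{The one-dimensional case}

For a one-dimensional map with $|L|>1$, $M\ne0$ and $\partial_pf\ne0$, both
parts of Result~2 apply. Equation (\ref{Gamma}) reduces to
\begin{equation}
\Gamma(\beta)=\gamma_0\exp\Big(\frac{\beta^2}{2\pi}\,\frac{L+1}{L-1}\Big),
\qquad\gamma_0=|L|^\tau\sqrt{L^2-1}.
\end{equation}
Here $\gamma_0$ is the least noise gain of linear control of a known fixed
point at rest~\cite{braslavsky}. For every $\gamma>\gamma_0$, the border
between attainable and unattainable exponents is
\begin{equation}
\beta_*(\gamma)=\Big(2\pi\,\frac{L-1}{L+1}\,\ln\frac\gamma{\gamma_0}\Big)^{1/2}.
\label{border}
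\end{equation}
Each step of delay costs a factor $|L|$ in noise gain, and the drift costs a
separate factor that is independent of the delay. At equal $|L|$, drift is
cheaper to reject for $L<-1$ than for $L>1$.

By (\ref{old}), deadbeat MDC has the noise gain
$\gamma_{\rm MDC}=\sqrt2\,|L|^{\tau+2}/|L-1|$. Thus
\[
\frac{\gamma_{\rm MDC}^2}{\gamma_0^2}=\frac{2L^4}{(L-1)^3(L+1)}>1 ,
\]
since the numerator exceeds the positive denominator by $(L^2+L-1)^2+L^2$. The
error of order $\eps$ can therefore always be replaced by an exponentially
small one with a \emph{lower} noise gain.

For the Chua circuit, Ref.~\cite{cmps} reports $L=-2.15$ and $L=-3.27$.
Inserting these values in (\ref{border}) gives
$\beta_*(\gamma_{\rm MDC})\approx1.22$ and $1.23$, for every delay.

\section{Conclusions}

The control amplitude of order $\eps$ that MDC needs under drift can be
avoided. For analytic drift, a small change of the feedback reduces it to
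$\exp(-\beta/\sqrt\eps)$ wherever MDC is stable. The price is a memory of
$O(1/\eps)$ steps and a longer transient. Equation (\ref{Gamma}) gives the noise
gain required for each exponent, and neither nonlinear nor time-dependent
feedback can lower it.

Both results are asymptotic in $\eps$, and we have not optimized how small
$\eps$ must be. Attainment of the exact constant is proved for drifts of small
amplitude, with all directions unstable and actuated. For saddles and for large
drifts we have obtained the optimal power of $\eps$, but not the optimal
constant.

\end{document}
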